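# Excitations determine a mobile stabilizer state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruba and Yang proved that the anyon theory of a translation-invariant Pauli stabilizer state in two dimensions is nondegenerate and has a Lagrangian subgroup. We prove that it is a complete invariant, for qudits of arbitrary dimensions. In every spatial dimension we construct a finite invariant that classifies stabilizer states with mobile excitations up to invertible states. In three dimensions this invariant reduces to the group of particles and their fermion parity. No CSS assumption is made.

## 1. Introduction

### 1.1 Setting

Let $G=\mathbb Z^d$ with $d\ge2$. A *code* is a pair $(P,L)$. Here $P=P_0[G]$, where $P_0$ is a finite abelian group with a nondegenerate alternating pairing $\omega$ into $\mathbb Q/\mathbb Z$, and $L=L^\perp$ is a translation-invariant subgroup of $P$. Thus $P$ is the Pauli group modulo phases for finitely many qudits per site, of any dimensions. *Coarse-graining* by $k$ groups $k^d$ sites into one. Stacking is written $\oplus$.

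Two codes are *equivalent*, written $\sim$, if after coarse-graining both by the same factor they are joined by finitely many of the following moves and their inverses.

* **(M1)** Apply a translation-invariant finite-depth Clifford circuit.
* **(M2)** *On-site recoding.* Given $B\subset P_0$ with $B[G]\subset L$, replace $P_0$ by a group isometric to $B^\perp/B$, and replace $L$ by $L/B[G]$.

Move (M2) is an on-site unitary followed by removal of a product ancilla. Different choices of stabilizer phases differ by on-site Pauli operators. So the states of equivalent codes are related by a finite-depth local unitary circuit with product ancillas.

A code $E$ is *invertible* if $E\oplus E'$ is equivalent to a product state for some code $E'$. We write $C\approx C'$ if $C'\sim C\oplus E$ with $E$ invertible.

A code has charge modules $Q^0,\dots,Q^{d-2}$ [RY1], recalled in §2. It is *mobile* if they are all finite, which is automatic for $d=2$ [RY1]. The group $Q^0$ consists of localized characters of $L$ modulo syndromes of Pauli operators.

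For a mobile code, the spin of $a\in Q^0$ is given by the T-junction formula [LW, Ha, RY1]. Take periodic string operators $s_1,s_2,s_3$ that move $a$ from the origin along the segments $\gamma_i$ to
$$p_1=(R,0,\dots),\qquad p_2=(0,R,0,\dots),\qquad p_3=(-R,0,\dots).$$
For large $R$,
$$\theta(a)=\omega(s_1,s_2)+\omega(s_2,s_3)+\omega(s_3,s_1).$$
Other choices change the $s_i$ by one common operator, by operators near the $p_i$, and by stabilizers along the legs. None of these changes the sum.

### 1.2 Previous results

* For $d=2$ and prime qudit dimension, every code is a stack of toric codes (Haah [Ha], after Bombín [Bo]).
* For $d=2$ and arbitrary qudits, $(Q^0,\theta)$ is nondegenerate and has a Lagrangian subgroup (Ruba–Yang [RY2]). Every such anyon theory is realized by a Pauli twisted quantum double (Ellison et al. [E+]). That every code is equivalent to one of these models remained a conjecture; see [E+, LXIC].
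* In every dimension, mobile **CSS** codes on qudits of **prime** dimension are stacks of toric codes (He–Wang–Song–Gu [HWSG], extending [So, LiW]).
* For general mobile codes, braiding is perfect and has quadratic refinements in the appropriate degrees [RY3]. For prime qudits there is a classification up to the coarser relation of gapped interfaces [YY].
* Shirley et al. [S+] encode excitations in braided fusion complexes. For $d=2$ and odd fusion order they identify these data with anyon theories. This classifies the excitation data rather than the states.
* Geiko and Shuklin [GS] classify invertible codes modulo condensation and stabilization by relative L-groups.

### 1.3 New results

**Theorem A.** *Two codes in dimension two are equivalent if and only if their anyon theories $(Q^0,\theta)$ are isomorphic.*

Together with [RY2, E+], this gives a bijection between equivalence classes of codes and isomorphism classes of metric groups that have a Lagrangian subgroup. Every code is therefore equivalent to a Pauli twisted quantum double. In §8 we show that Theorem A is false if one allows only Clifford circuits and product ancillas, so (M2) is needed.

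**Theorem B.** *In dimension three, the spin of a mobile code is a homomorphism $\theta:Q^0\to\frac12\mathbb Z/\mathbb Z$. The pair $(Q^0,\theta)$ gives a bijection from $\approx$-classes of mobile codes to isomorphism classes of finite abelian groups with such a homomorphism.*

So every mobile code in dimension three is equivalent to a stack of cyclic toric codes, at most one fermionic $\mathbb Z/2^j$ toric code, and an invertible code. For qubits only $\mathbb Z/2$ factors occur. This confirms, up to invertible codes, the expected classification (see [DKCW]).

For general $d$, call a complex $Y$ of finitely generated free abelian groups *admissible* if it lies in degrees $0,\dots,d-1$ and has finite cohomology. Let $\sigma(x\otimes y)=(-1)^{|x||y|}y\otimes x$, and put
$$\mathrm{Quad}(Y)=H^{1-d}\big(\mathrm{Hom}(Y\otimes Y,\mathbb Z)_{hC_2}\big).$$
The subscript denotes homotopy orbits, and $C_2$ acts by $\varepsilon\sigma$ with $\varepsilon=(-1)^{d+1}$. This finite group is Ranicki's $Q_{d-1}(Y^*,\varepsilon)$.

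A class $\psi$ is represented by functionals $\psi_s$ on $(Y\otimes Y)^{d-1-s}$, $s\geq 0$. It is *Poincaré* if $(1+\varepsilon\sigma)\psi_0$ defines a homotopy equivalence $Y\to Y^*[1-d]$. Two pairs $(Y,\psi)$ are *isomorphic* if a homotopy equivalence carries one class to the other.

**Theorem C.** *Let $d\ge2$. Every mobile code $C$ determines, up to isomorphism, an admissible Poincaré complex $\Sigma(C)=(Y,\psi)$ with $H^{i+1}(Y)\cong Q^i$. It is null-cobordant over $\mathbb Z$, and*
$$C\approx C'\iff\Sigma(C)\cong\Sigma(C').$$

**Corollary D.** *Suppose all $Q^i$ have odd order. If $d\not\equiv2\pmod 4$, the code is equivalent to a stack of higher-form toric codes and an invertible code. If $d\equiv2\pmod4$, its $\approx$-class is determined by the groups $Q^i$ and the symmetric linking pairing of $\Sigma$ on $Q^{d/2-1}$.*

We do not classify invertible codes for $d\ge3$, and we do not determine the full image of $\Sigma$ for $d\ge4$.

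### 1.4 Classical results used

**(K)** Finitely generated projective modules over $\mathbb Z[G]$ and $\mathbb Q[G]$ are free [Sw]. Every invertible matrix over $\mathbb Q[G]$ is stably a product of elementary matrices and diagonal matrices with entries $\lambda x^g$ [BHS].

For the following facts about the 4-periodic quadratic L-groups, see [R1, R2, Wa]. Let $A$ be $\mathbb Z[\mathbb Z^j]$ or $\mathbb Q[\mathbb Z^j]$.

**(L1)** $L_n(A)$ is the cobordism group of quadratic Poincaré complexes. There is a natural splitting $L_n(A[x^{\pm1}])=L_n(A)\oplus L_{n-1}(A)$. The second inclusion is the product with the symmetric Poincaré complex of the circle.

**(L2)** $L_n(\mathbb Z)=\mathbb Z,0,\mathbb Z/2,0$ for $n=0,1,2,3$, detected by the signature and the Arf invariant. Also $L_n(\mathbb Q)=0$ unless $4\mid n$.

**(L3)** $L_2(A)$ classifies nonsingular $(-1)$-quadratic forms up to adding hyperbolic forms. $L_3(A)$ is the stable isometry group of these hyperbolic forms modulo a normal subgroup. That subgroup is normally generated by the maps $\mathrm{diag}(\alpha,(\alpha^\dagger)^{-1})$, the shears with off-diagonal block $\beta+\beta^\dagger$, and the flip of one hyperbolic plane.

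## 2. Codes as lattices

Put $\Lambda=\mathbb Z[G]$, a Noetherian ring of global dimension $d+1$. Unless stated otherwise, $\Lambda$-modules are finitely generated.

A functional $\xi:M\to\mathbb Z$ is *local* if, for each $x$, we have $\xi(gx)=0$ for almost all $g$. The local functionals make up $M^*=\mathrm{Hom}_\Lambda(\overline M,\Lambda)$. A *form* is a $G$-invariant bilinear map that is local in each variable. It is integer-valued unless called rational. *Periodic* means invariant or equivariant under some $kG$. Locality is unaffected by coarse-graining.

Since $G$ is torsion-free, every alternating form on a free module is $\beta(x,y)-\beta(y,x)$ for some form $\beta$. Consequently a unimodular alternating form with a free Lagrangian direct summand is hyperbolic. Both statements also hold over $\mathbb Q[G]$.

Let $V_m=\mathbb Q[G]^{2m}$ with its standard rational alternating form $\omega$, and let $\mathbb H_m=\Lambda^{2m}$. A *lattice* is a $\Lambda$-submodule $N\subset V_m$ that spans $V_m$ over $\mathbb Q$ and on which $\omega$ is integral and unimodular. Equivalently $N=N^\#$, where $N^\#=\{v:\omega(v,N)\subset\mathbb Z\}$. A lattice need not be projective. This is a translation-invariant version of the description of stabilizer states in [GKP].

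Every lattice contains some $I=I_0[G]$ with $I_0\subset\mathbb Q^{2m}$ free abelian of rank $2m$. Then
$$(P,L)=(I^\#/I,\;N/I)$$
is a code. Enlarging $I$ inside $N$ is exactly move (M2), so the equivalence class depends only on $N$. Every code arises in this way: use $I_0=\mathbb Z\oplus n\mathbb Z$ for each $n$-dimensional qudit, and let $N$ be the preimage of $L$. We therefore apply $\sim$ and $\approx$ to lattices.

If $n$ annihilates $P$, dimension shifting and change of rings give
$$Q^i:=\mathrm{Ext}^{i+1}_\Lambda(\overline N,\Lambda)\cong\mathrm{Ext}^{i+2}_\Lambda(\overline{P/L},\Lambda)\cong\mathrm{Ext}^{i+1}_{\Lambda/n}(\overline{P/L},\Lambda/n).$$
The last group is the definition in [RY1]. Since $N\cong N^*$ is a second syzygy, $Q^i=0$ for $i>d-2$. Call $N$ *chargeless* if all $Q^i$ vanish.

A *gate* is a rational symplectic map on finitely many sites, extended by the identity.

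**Lemma 1.** *Let $N\subset V_m$ be a lattice.*

*(a) If $g$ is the product of all translates of a gate, and these translates commute, then $gN\sim N$.*

*(b) For every $\mathbb Q[G]$-linear isometry $g$ of $V_m$, we have $gN\sim N\oplus g\mathbb H_m$.*

*Proof.* (a) An on-site map sends $(N,I)$ to a presentation of an isomorphic code. Translating one conjugate pair of coordinates preserves $I=t\mathbb H_m$ and shifts one species of qudit. With a product ancilla, this shift is two layers of SWAP gates.

For large $k$, the map $g$ is a product of $k^d$ layers, each consisting of $kG$-translates of a gate with disjoint supports. After coarse-graining by $k$, each layer is conjugate by such shifts to an on-site map.

(b) We use the swap argument of [ANW]. Let $S$ exchange the summands of $V_m\oplus V_m$. It is the product of the commuting single-site swaps. Conjugating one of these by $g\oplus1$ gives a gate, so (a) applies to $(g\oplus1)S(g^{-1}\oplus1)$. This map sends $gN\oplus\mathbb H_m$ to $g\mathbb H_m\oplus N$. ∎

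In particular, $g\mapsto[g\mathbb H_m]$ is a homomorphism from the stable isometry group to the abelian group of invertible classes.

## 3. A splitting criterion

For a module $M$, define
$$W(M)=\frac{\{\text{alternating forms on }M\}}{\{\text{pullbacks of alternating forms on free modules}\}}.$$

Two maps that differ by a map factoring through a free module induce the same map on $W$. Indeed, let $h:M\to M'$, $a:M\to F$ and $b:F\to M'$ with $F$ free. Then $(h+ba)^*\kappa-h^*\kappa$ is pulled back along
$$x\mapsto(ax,\ \kappa(hx,b\,\cdot))\in F\oplus F^*.$$

A *comparison map* between lattices is a module map $h:N\to N'$ such that $h^*[\omega']=[\omega]$ in $W(N)$ and $h$ induces isomorphisms on $\mathrm{Ext}^i_\Lambda(-,\Lambda)$ for all $i\ge1$.

**Lemma 2.** *(a) If $N'\sim N\oplus E$ with $E$ chargeless, then after coarse-graining there is a comparison map $N\to N'$. In particular, the groups $Q^i$ are invariants of equivalence.*

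*(b) If $N$ is mobile and there is a comparison map $N\to N'$, then $N'\sim N\oplus E$ with $E$ chargeless.*

*Proof.* (a) Comparison maps compose, and the inclusion $N\to N\oplus E$ is one. Codes related by (M2) can be presented by the same lattice. It remains to treat two lattices whose codes are related by a $\Lambda$-linear isometry $P\to P'$ taking $L$ onto $L'$.

Lift this isometry to a map $f:I^\#\to I'^\#$ of free modules. Then $f(N)\subset N'$, and $\omega-f^*\omega'$ is integral on the free module $I^\#$. Also $f$ induces an isomorphism $I^\#/N\to I'^\#/N'$. So $f|_N$ is a comparison map.

(b) Write
$$(\omega-h^*\omega')(x,y)=\beta(ax,ay)-\beta(ay,ax),$$
where $a:N\to F=\Lambda^l$ and $\beta$ is a form on $F$. The map
$$x\mapsto\big(hx,\ ax,\ \beta(\cdot,ax)\big)\in N'\oplus F\oplus F^*=N'\oplus\mathbb H_l$$
preserves the forms. Since $N$ is unimodular, we get an orthogonal decomposition $N'\oplus\mathbb H_l\cong N\oplus N''$. The charge groups of $N$ and $N'$ have the same finite orders. Hence $\mathrm{Ext}^i(N'',\Lambda)=0$ for $i\ge1$.

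Suppose $N\subset V_m$. Then $N''\oplus\mathbb H_m$ is rationally isometric to $N''\oplus N$, and hence to a standard space. So it is isometric to a chargeless lattice $E_1$. The resulting isometry $N\oplus E_1\cong N'\oplus\mathbb H_{l+m}$ extends to an isometry $g$ of the ambient standard space. Lemma 1(b) gives $N'\sim N\oplus E_1\oplus g\mathbb H$, and $g\mathbb H$ is free. ∎

The next result is closely related to [GS]. We prove it for our equivalence relation.

**Proposition 3.** *A code is invertible if and only if it is chargeless. If $d=2$, every such code is equivalent to a product state.*

*Proof.* Invertible codes are chargeless, because the $Q^i$ are additive invariants.

Conversely, a chargeless lattice $E$ has finite projective dimension and no higher Ext into $\Lambda$. It is therefore projective, and free by (K). Let $E^-$ be a lattice isometric to $(E,-\omega)$. The diagonal is a Lagrangian summand of $E\oplus E^-$, so $E\oplus E^-=g\mathbb H$ for some isometry $g$. This is invertible by Lemma 1.

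Now let $d=2$, and choose a quadratic refinement of the form on $E$. By (L1) and (L2), its class lies in
$$L_2(\Lambda)=L_2(\mathbb Z)\oplus L_0(\mathbb Z).$$
The class vanishes over $\mathbb Q[G]$, and $L_0(\mathbb Z)\to L_0(\mathbb Q)$ is injective. So the class comes from $L_2(\mathbb Z)$, whose elements are refinements of standard alternating forms. Forgetting the refinement gives $E\oplus\mathbb H_l=g\mathbb H_m$ for some $l,m,g$.

By (L1) and (L2) again,
$$L_3(\mathbb Q[G])=L_3(\mathbb Q)\oplus L_2(\mathbb Q)^2\oplus L_1(\mathbb Q)=0.$$
It thus suffices to show that the homomorphism $g\mapsto[g\mathbb H]$ kills the generators in (L3). Lemma 1(a) handles the shears and the flip. By (K), we may take $\alpha$ to be elementary with a monomial entry, or a constant diagonal matrix, or a diagonal matrix of translations. Lemma 1(a) handles the first two cases, and the third preserves $\mathbb H$. ∎

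## 4. Charge complexes and coarse-graining

Complexes are graded cohomologically, with differential $\partial$. Call a bounded complex $X$ of free $\Lambda$-modules *good* if it has finite cohomology and
$$H^i(X)=0\quad(i\le0),\qquad H^i(X^*)=0\quad(i\le1).$$
Put $Z=Z(X)=\ker(X^0\to X^1)$. Then $X^{<0}$ is a free resolution of $Z$, and $(X^{\ge0})^*$ is a free resolution of $Z^*$. We use two families of good complexes.

**The complex of a mobile lattice.** Splice a finite free resolution $F_\bullet\to N$ with its dual, using $N\cong N^*$:
$$X_N=(\cdots\to F_1\to F_0\to F_0^*\to F_1^*\to\cdots),$$
with $F_0^*$ in degree $0$. Then $Z(X_N)=N$, $H^{i+1}(X_N)=Q^i$ and $X_N^*\cong X_N[-1]$, so $X_N$ is good. Similar complexes appear in [YY, RY3, S+]. The idea of recovering a module stably from such a complex goes back to Horrocks [Ho].

**Model complexes.** Let $K$ be the cubical chain complex of $\mathbb R^d$, placed in degrees $-d,\dots,0$. It is a free resolution of $\mathbb Z$, also after coarse-graining. The only cohomology of $K^*$ is $\mathbb Z$ in degree $d$. Hence $Y\otimes K$ is good for every admissible $Y$.

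Let $\mathcal B(X)$ be the complex of forms on $X$. In degree $j$ it consists of forms on $X^a\times X^b$ with $a+b=-j$, and its differential is $t\mapsto t\circ\partial$. Let $C_2$ act by $\tau=-\sigma$.

**Lemma 4.** *Let $X,X'$ be good.*

*(a) Every module map $Z(X)\to Z(X')$ extends to a chain map. The extension is a homotopy equivalence exactly when the module map induces isomorphisms on $\mathrm{Ext}^{\geq1}(-,\Lambda)$. Homotopic chain maps induce the same map on $W$.*

*(b) There is a natural isomorphism $H^1(\mathcal B(X)^\tau)\cong W(Z(X))$. It sends $t$ to the form $\omega_t(z,\partial y)=t(z,y)$.*

*Proof.* (a) Lift the map and its dual to the two free resolutions. The groups $\mathrm{Ext}^i(\overline Z,\Lambda)=H^{i+1}(X^*)$ for $i\ge1$ account for all cohomology of $X^*$, which gives the second claim. On $Z(X)$, homotopic maps differ by a map through the free module $X'^{-1}$.

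(b) A $\tau$-invariant element $t$ of degree $1$ amounts to arbitrary maps $X^{-1-a}\to(X^a)^*$ for $a\ge0$. The cocycle equations in bidegrees $(a,-2-a)$ say that, up to signs, these form a chain map from the resolution of $Z$ to that of $Z^*$. The induced form is $\omega_t$. The remaining equation, in bidegree $(-1,-1)$, says that $\omega_t$ is alternating. Thus every alternating form arises, and it determines $t$ up to chain homotopy.

A $\tau$-invariant element of degree $0$ consists of such a homotopy and an alternating form $s_0$ on $X^0$. Its coboundary induces $s_0|_Z$. Every map from $Z$ to a free module extends to $X^0$, since $(X^0)^*\to Z^*$ is onto. So the restrictions $s_0|_Z$ are exactly the forms that vanish in $W(Z)$. ∎

**Lemma 5.** *Let $D$ be a bounded complex of free $\Lambda$-modules with $D\otimes\mathbb Q$ acyclic and $H^j(D)$ finite. The inclusion of the periodic functionals into $\mathrm{Hom}_{\mathbb Z}(D,\mathbb Z)$ is an isomorphism on $H^{1-j}$. Both groups equal $\mathrm{Hom}(H^j(D),\mathbb Q/\mathbb Z)$.*

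*Proof.* We first show that taking periodic $\mathbb Q/\mathbb Z$-valued characters is an exact functor on finitely generated modules. Let $M'\subset M$, and let $\chi$ be a periodic character of $M'$. Then $\chi$ kills $JM'$ for some ideal $J=(n,x_1^k-1,\dots,x_d^k-1)$. By the Artin–Rees lemma, $M'\cap J^lM\subset JM'$ for some $l$. So $\chi$ extends to a character of $M/J^lM$. This module is finite, so the extension is periodic.

The complex $D\otimes\mathbb Q$ is contractible over $\mathbb Q[G]$. Hence its rational functionals form an acyclic complex, whether or not they are required to be periodic. Now use $0\to\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z\to0$. It identifies the two groups in question with the periodic characters and with all characters of $H^j(D)$. These agree because $H^j(D)$ is finite. ∎

If $X$ is good and $Y$ is admissible, the lemma applies to $X$ in all degrees. Tensoring with $Y$ shows that periodic maps $X\to Y$ up to periodic homotopy are the same as $\mathbb Z$-linear maps up to homotopy. Lifting through the quasi-isomorphism $Y\otimes K\to Y$ gives two consequences.

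**(P1)** For a mobile lattice $N$, every $\mathbb Z$-linear homotopy equivalence $Y\to X_N$ is induced by a periodic homotopy equivalence $f:Y\otimes K\to X_N$. We call $f$ a *marking*. Markings exist: take for $Y$ a sum of two-term resolutions of the groups $H^i(X_N)$.

**(P2)** Every periodic chain map $Y\otimes K\to Y'\otimes K$ is periodically homotopic to $\alpha\otimes1$ for a chain map $\alpha:Y\to Y'$.

Statement (P1) is an integral analogue of the removal of gluing in [HWSG].

## 5. The main computation

Let $W_\infty(Y)$ be the direct limit of $W(Z(Y\otimes K))$ over all coarse-grainings.

**Proposition 6.** *Let $Y$ be admissible.*

*(a) There is an isomorphism $\mathrm{Quad}(Y)\to W_\infty(Y)$, natural in $Y$.*

*(b) Suppose $Y$ lies in degrees $0,1$. There are homomorphisms $t_a:W_\infty(Y)\to\mathbb Q/\mathbb Z$, for $a\in Y^1$, whose common kernel is zero. For every mobile lattice $N$ and every periodic chain map $f:Y\otimes K\to X_N$,*
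$$t_a(f^*[\omega])=\theta(f_*[a]).$$

The proof uses the sphere of relative directions with its antipodal action, which also appears in [RY3].

*Proof.* Put $X=Y\otimes K$. Tensor products are over $\mathbb Z$, with the diagonal $G$-action.

**Step 1: distant pairs.** For $r\ge1$, let $\Phi_r\subset K\otimes K$ be spanned by the products of two cubes at $\ell^\infty$-distance at least $r$.

In dimension one, $\Phi_r$ consists of two contractible staircase half-planes. The swap exchanges them and translations preserve each. In dimension $d$, the quotient $(K\otimes K)/\Phi_r$ is the $d$-th tensor power of the one-dimensional quotient. So its only cohomology is $\mathbb Z$ in degree $-d$, on which $G$ acts trivially and $\sigma$ acts by $(-1)^d$. The projections between these quotients for different $r$ are quasi-isomorphisms.

It follows that $\Phi_r$ has the homology of $S^{d-1}$. The direction map $(x,y)\mapsto(x-y)/|x-y|$ is $C_2$-equivariant and has a section, so it is a homology isomorphism. Both actions are free. Hence $\Phi_r$ is equivariantly chain homotopy equivalent to the standard cell complex $S$ of the antipodal sphere. This complex has one free $\mathbb Z[C_2]$-generator $e_j$ for each $0\le j<d$, and $\partial e_1=(1-\sigma)e_0$.

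**Step 2: construction of the map.** By Step 1, the complex $\mathrm{Hom}_G((K\otimes K)/\Phi_r,\mathbb Z)$ has cohomology $H^{j-d}(G;\mathbb Z)$ in degree $j$. This vanishes for $j<d$ and is $\mathbb Z$ for $j=d$.

Let $\mathcal E$ be a free $\mathbb Z[C_2]$-resolution of $\mathbb Z$ with the action $(-1)^d$. Up to homotopy there is a unique $\sigma$-equivariant chain map
$$\varphi:\mathcal E[-d]\to\mathrm{Hom}_G((K\otimes K)/\Phi_1,\mathbb Z)$$
that hits a chosen generator of $H^d$. After forgetting $G$-invariance, $\varphi$ is a quasi-isomorphism to $\mathrm{Hom}((K\otimes K)/\Phi_r,\mathbb Z)$ for every $r$.

Tensor $\varphi$ with $\mathrm{Hom}(Y\otimes Y,\mathbb Z)$, take homotopy orbits, and apply the norm $(\psi_s)\mapsto(1+\tau)\psi_0$. This gives natural maps
$$\mathrm{Quad}(Y)\xrightarrow{\ \otimes\varphi\ }H^1(\mathcal B(X)_{hC_2})\longrightarrow H^1(\mathcal B(X)^\tau)\longrightarrow W_\infty(Y).\tag{1}$$

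**Step 3: alternating squares.** Let $\mathcal A(X)$ be the $\tau$-coinvariants of $X\otimes X$ modulo torsion, and write $x\cdot y$ for the class of $x\otimes y$. Its $\mathbb Z$-dual is the complex of all $\tau$-invariant bilinear maps on $X$.

We claim that the augmentation $X\to Y$ induces isomorphisms on $H^0$ and $H^1$, both for $\mathcal A$ and for its dual. Over $\mathbb Z$, the complex $X$ is the sum of $Y$ and elementary complexes $\mathbb Zx\to\mathbb Z\,\partial x$. The mixed terms in $\mathcal A(X)$ are contractible. The alternating square of an elementary complex is contractible if $|x|$ is even. If $|x|$ is odd, it is $\mathbb Z\xrightarrow{2}\mathbb Z$ in degrees $2|x|$ and $2|x|+1$. This has cohomology in a degree $\equiv3\pmod4$, and its dual has cohomology in a degree $\equiv2\pmod4$. The claim follows.

Define $D_r$ by the exact sequence
$$0\to(Y\otimes Y\otimes\Phi_r)_{C_2}\to\mathcal A(X)\to D_r\to0.$$
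It has a basis of unordered pairs of nearby basis elements. The group $G$ acts freely on these pairs, with finitely many orbits. So $D_r$ is a bounded complex of finitely generated free $\Lambda$-modules. It is rationally acyclic because $Y$ is.

The complex $\mathcal A(Y)$ is torsion-free, rationally acyclic, and lies in degrees $\ge0$. Hence $H^0(\mathcal A(Y))=0$, and
$$H^0(D_r)\cong\ker\Big(H^1\big((Y\otimes Y\otimes S)_{C_2}\big)\to H^1(\mathcal A(Y))\Big).\tag{2}$$
In particular, $H^0(D_r)$ is finite.

**Step 4: bijectivity.** Consider the sequence
$$0\to T_r\to T_{\rm all}\to T_{\rm far}\to0,$$
where $T_{\rm all}=\mathrm{Hom}(X\otimes X,\mathbb Z)$ and $T_{\rm far}=\mathrm{Hom}(Y\otimes Y\otimes\Phi_r,\mathbb Z)$. No periodicity is imposed. The sequence splits equivariantly in each degree. So it gives long exact sequences for homotopy orbits and for invariants, and the norm maps the first to the second.

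For $T_{\rm far}$ the norm is a quasi-isomorphism, since its terms are induced $C_2$-modules.

For $H^0$ and $H^1$ of $T_{\rm all}$, we may replace $X$ by $Y$. For invariants this is Step 3, and for homotopy orbits it is automatic. The complex $\mathrm{Hom}(Y\otimes Y,\mathbb Z)$ lies in degrees $\le0$. So both groups $H^1$ vanish. The norm is onto on $H^0$, because every alternating bilinear map on $Y^0$ is an antisymmetrization.

The groups $H^1((T_r)_{hC_2})$ and $H^1(T_r^\tau)$ are the respective cokernels of the maps on $H^0$ induced by $T_{\rm all}\to T_{\rm far}$. The norm therefore identifies them. Together with Step 2, this shows that
$$\mathrm{Quad}(Y)\to H^1(T_r^\tau)=H^1(\mathrm{Hom}(D_r,\mathbb Z))$$
is an isomorphism.

By Lemma 5, this last group is unchanged if we restrict to periodic functionals. A periodic bilinear map on $X$ is local exactly when it lies in some $T_r$. Taking the limit over $r$ and applying Lemma 4(b) proves (a).

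**Step 5: T-junctions generate.** Now let $Y$ lie in degrees $0,1$. A class on the right of (2) is represented by $v e_0+w e_1$, with $v\in(Y\otimes Y)^1$ and $w\in Y^1\otimes Y^1$. Its vanishing in $H^1(\mathcal A(Y))$ means that
$$v=\partial v'+(1-\tau)v''.$$
Subtracting the coboundary of $v'e_0\pm v''e_1$, we may assume $v=0$. The cocycle condition then says $\tau w=w$. On $Y^1\otimes Y^1$ the map $\tau$ is the ordinary flip. So $w$ is an integer combination of tensors $a\otimes a$, and the classes $(a\otimes a)e_1$ generate (2).

Take the three legs $\gamma_i$ of §1.1, with $R\ge r$. Set
$$x_i=a\otimes\gamma_i\in X^0,\qquad z_a=x_1\cdot x_2+x_2\cdot x_3+x_3\cdot x_1.$$
In $\partial z_a$ the terms at the origin cancel, leaving
$$\partial z_a=\pm(a\otimes a)\otimes\sum_i p_i\times(\gamma_{i+1}-\gamma_{i-1}).$$
The sum lies in $\Phi_R$. Modulo the swap it is the path
$$(p_1,p_3)\to(p_1,p_2)\to(p_3,p_2)\to(p_3,p_1).$$
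Along this path the relative direction makes half a turn, so the path represents $\pm e_1$. Thus the classes $z_a$ generate $H^0(D_r)$, and they do not depend on $R\geq r$.

By Lemma 5, $W_\infty(Y)$ is the character group of $H^0(D_r)$. Let $t_a$ be evaluation at $z_a$. Explicitly, write a representing cocycle as $s\circ\partial$, with $s$ a periodic rational functional on $D_r$. Then $t_a$ takes the value $s(z_a)\bmod\mathbb Z$. These homomorphisms have zero common kernel.

**Step 6: identification with spin.** Present the code by $(N,I)$, and lift the inclusion $I\subset N$ to a map $I\to F_0$. Its dual is a map
$$u:X_N^0=F_0^*\to I^*=I^\#$$
that restricts to the identity on $N$.

Let $N_1=\ker(F_0\to N)$. Dualizing $0\to N_1\oplus I\to F_0\to L\to0$ gives
$$0\to F_0^*\xrightarrow{(\partial,u)}N_1^*\oplus I^\#\to\{\text{localized characters of }L\}\to0.$$
Here $N_1^*$ is the module of $1$-cocycles of $X_N$, and $I^\#$ maps by taking syndromes. This identifies $H^1(X_N)$ with the group of particle types. It also shows that, up to sign, $u(\eta)$ has the syndrome represented by $\partial\eta$.

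So the elements $uf(x_i)$ are string operators for $\pm f_*[a]$. Let $c=(uf)^*\omega$, a periodic rational form on $X^0$. For large $R$ divisible by the period, we get $\theta(f_*[a])=c(z_a)\bmod\mathbb Z$.

Choose $s$ as in Step 5, with $s\circ\partial$ inducing the form $f^*\omega$. Let $s_0$ be its component on $X^0\times X^0$. Then $e=s_0-c$ vanishes on $Z(X)\times Z(X)$.

A rational contraction of $X$ gives a map $h:X^1_{\mathbb Q}\to X^0_{\mathbb Q}$ such that $x-h\partial x$ is always a cocycle. Expanding $e(x-h\partial x,\,y-h\partial y)=0$ yields
$$e(x,y)=\mu(\partial x,y)-\mu(\partial y,x),\qquad \mu(\xi,y)=e(h\xi,y)-\tfrac12e(h\xi,h\partial y).$$
Thus $e(z_a)=\mu(\partial z_a)$. This vanishes for large $R$, because $\mu$ has finite range. Hence $s(z_a)=c(z_a)$, which proves (b). ∎

## 6. Proofs of Theorems C and A and of Corollary D

### Theorem C

Choose a marking $f:Y\otimes K\to X_N$. Let $\psi\in\mathrm{Quad}(Y)$ correspond to $f^*[\omega]$ under Proposition 6, and set $\Sigma(N)=(Y,\psi)$.

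**Invariance.** Suppose $N\approx N'$, with markings $f$ and $f'$. By Proposition 3 and Lemma 2(a), after coarse-graining there is a comparison map $N\to N'$. By Lemma 4(a) it extends to a homotopy equivalence $h:X_N\to X_{N'}$.

By (P2), $f'^{-1}hf$ is periodically homotopic to $\alpha\otimes1$, and $\alpha$ is a homotopy equivalence. Naturality gives $\alpha^*\psi'=\psi$. Taking $N=N'$ shows that $\Sigma$ is independent of all choices.

**Completeness.** Suppose $\Sigma(N)\cong\Sigma(N')$. We can then choose markings $f,f'$ with the same $Y$ and the same $\psi$. After coarse-graining, $f^*[\omega]=f'^*[\omega']$. By Lemma 4(a), the restriction of $f'f^{-1}$ to $N$ is a comparison map. Lemma 2(b) and Proposition 3 give $N\approx N'$.

**Duality and null-cobordism.** Transport $\psi\otimes\varphi$ to $X_N$, and represent it by a cocycle $(\Psi_s)$ with $\Psi_s\in\mathcal B(X_N)^{1+s}$. After coarse-graining, $t=(1+\tau)\Psi_0$ satisfies $[\omega_t]=[\omega]$.

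The difference $\omega-\omega_t$ is therefore the restriction of $(1+\tau)\beta$ for a form $\beta$ on $X_N^0$. Adding the coboundary of $\beta$ to $\Psi_0$, we arrange that $\omega_t=\omega$.

Every $\Psi_s$ vanishes on the subcomplex $X_N^{\ge0}$, for degree reasons. The map $X_N^{<0}\to(X_N^{\ge0})^*[1]$ given by $t$ lifts the isomorphism $N\to N^*$, so it is a homotopy equivalence. By symmetry, so is $X_N^{\ge0}\to(X_N^{<0})^*[1]$. Hence $\Psi$ is Poincaré, and $X_N^*\to(X_N^{\ge0})^*$, with zero relative structure, is a quadratic Poincaré pair. In other words, $\psi\otimes\varphi$ is null-cobordant.

The leading term of $\varphi$ generates the group $\mathbb Z$ of homotopy classes $K\to K^*[d]$, so it is a homotopy equivalence. It follows that $\psi$ is Poincaré.

By the uniqueness in Step 2, $\varphi$ is the symmetric Poincaré structure of the $d$-torus, up to orientation and regrading. The same holds after coarse-graining. The product with this structure is injective on L-groups, by $d$ applications of (L1). Therefore $(Y,\psi)$ is null-cobordant over $\mathbb Z$. ∎

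### Theorem A

For $d=2$, admissible complexes lie in degrees $0,1$. By Proposition 6(b), $\Sigma$ determines $(Q^0,\theta)$. So equivalent codes have isomorphic anyon theories.

Conversely, suppose we are given an isomorphism of anyon theories. By (P1), we can mark both codes by the same $Y$, compatibly with this isomorphism. Proposition 6(b) shows that the two classes in $W_\infty(Y)$ agree. Theorem C gives $N\approx N'$, and Proposition 3 improves this to $N\sim N'$. ∎

### Corollary D

When the cohomology has odd order, symmetrization identifies $\mathrm{Quad}(Y)$ with the group of $\varepsilon$-self-dual homotopy classes $b:Y\to Y^*[1-d]$. A Poincaré class induces perfect linking pairings
$$H^i(Y)\times H^{d-i}(Y)\to\mathbb Q/\mathbb Z,$$
with symmetry sign $\varepsilon(-1)^{i(d-i)}$.

Suppose $b$ and $b'$ induce the same pairings, and write $b'=b(1+\nu)$. Then $\nu$ is self-adjoint for $b$ and vanishes on cohomology. Since $\mathrm{Ext}^2_{\mathbb Z}=0$, we have $\nu^2=0$. So $1+\nu/2$ pulls $b$ back to $b'$. The pairings therefore determine $\Sigma$.

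Outside the middle degree, a perfect pairing is determined up to isomorphism by the groups. The middle pairing is symmetric if $d\equiv2\pmod4$. If $4\mid d$ it is alternating, hence hyperbolic and again determined by the group.

The $\mathbb Z/m$ toric code with qudits on $j$-cells contributes one copy of $\mathbb Z/m$ to each of $Q^{j-1}$ and $Q^{d-j-1}$, as one reads off from the resolution $K$. So for $d\not\equiv2\pmod 4$, stacks of toric codes realize every possible list of groups. Theorem C finishes the proof. ∎

## 7. Proof of Theorem B

Let $d=3$, so $\varepsilon=1$. The cocycle equations for $\mathrm{Quad}(Y)$ are
$$\psi_s\circ\partial=\pm(1-(-1)^s\sigma)\psi_{s+1}.$$
The function $q(x)=\psi_0(x,x)\bmod2$ is the usual quadratic refinement on $H^1(Y;\mathbb Z/2)$. For Poincaré $\psi$, its Arf invariant is the class of $(Y,\psi)$ in $L_2(\mathbb Z)$.

**Elementary complexes.** Let $Y_1(m)$ have generators $u,a$ in degrees $0,1$, with $\partial u=ma$. A cocycle consists of four integers
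$$\alpha=\psi_0(a,a),\quad\beta=\psi_1(u,a),\quad\gamma=\psi_1(a,u),\quad\delta=\psi_2(u,u),$$
subject to $m\alpha=\pm(\beta-\gamma)$ and $m(\beta+\gamma)=\pm2\delta$.

The cocycle is thus determined by $(\alpha,\gamma)$. These are arbitrary, except that $\alpha$ must be even when $m$ is odd. Coboundaries change $\alpha$ by exactly the even integers, and they can change $\gamma$ arbitrarily while fixing $\alpha$.

Let $Y_2(m)$ have generators $b,c$ in degrees $1,2$, with $\partial b=mc$. A cocycle is an arbitrary integer $\psi_0(b,b)$, and the coboundaries form $2\mathbb Z+m\mathbb Z$. Therefore
$$\mathrm{Quad}(Y_1(m))\cong\mathbb Z/\gcd(2,m)\cong\mathrm{Quad}(Y_2(m)).\tag{3}$$
For even $m$, these groups are detected by $q(a)$ and $q(b)$.

**Spin.** Let $\Sigma(C)=(Y,\psi)$ and $a\in H^1(Y)$. Choose an even $m$ that annihilates $a$, and a chain map $Y_1(m)\to Y$ that hits $a$. By Proposition 6(b), $t_a$ embeds $\mathrm{Quad}(Y_1(m))=\mathbb Z/2$ into $\mathbb Q/\mathbb Z$. Hence
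$$\theta(a)=q(a)/2.$$
The integral pairing $(1+\sigma)\psi_0$ vanishes on torsion cohomology classes. So $q$ is additive on reductions of integral classes, and $\theta$ is a homomorphism.

**Injectivity.** Decompose $H^1(Y)$ into cyclic groups of prime-power orders $m_i$, with generators $a_i$. We may assume $\theta(a_i)\ne0$ for at most one $i$. To arrange this, choose such a generator of least order and add it to each of the others with nonzero spin. Give $H^2(Y)$ the dual decomposition under the linking pairing.

Each pair of dual summands is the image of a chain map $Y_1(m_i)\oplus Y_2(m_i)\to Y$, and the pullback of $\psi$ is Poincaré. Such a piece splits off, with complement the fibre of the map from $Y$ to the dual of the piece. The splitting respects $\psi$, because the cross term vanishes in
$$\mathrm{Quad}(Y'\oplus Y'')=\mathrm{Quad}(Y')\oplus\mathrm{Quad}(Y'')\oplus[Y'',Y'^*[-2]].$$
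Repeating this, we write $(Y,\psi)$ as an orthogonal sum of these pieces.

Within one piece the cross term is a unit of $\mathbb Z/m_i$, given by the linking pairing. Rescaling $Y_2(m_i)$ makes it $1$. By (3), the piece is then determined by $m_i$ and, for even $m_i$, by the two bits $q(a_i)$ and $q(b_i)$.

For even $m_i$, the chain automorphism $b_i\mapsto b_i+a_i$ is the identity on integral cohomology. It changes $q(b_i)$ by $q(a_i)+1$. So whenever $q(a_i)=0$, we can make $q(b_i)=0$.

At most one piece has $q(a_i)=1$. By Theorem C, the Arf invariant $\sum_iq(a_i)q(b_i)$ vanishes, so this piece also has $q(b_i)=0$. Hence $(Q^0,\theta)$ determines $\Sigma(C)$, and therefore the $\approx$-class.

The excluded case $q(a)=q(b)=1$ is the algebraic counterpart of the anomalous theory with fermionic particles and fermionic loops in [FHH].

**Surjectivity.** Given $(A,\theta)$, write $A=\bigoplus\mathbb Z/m_i$ and put $Y=\bigoplus Y_1(m_i)$. By (3) and Proposition 6, there is a periodic alternating form $\kappa$ on $Z=Z(Y\otimes K)$ with $t_{a_i}[\kappa]=\theta(a_i)$ for all $i$.

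After coarse-graining, equip $N=Z\oplus Z^*$ with the form
$$\omega((x,\xi),(y,\eta))=\kappa(x,y)+\eta(x)-\xi(y).$$
The resolution of $Z^*$ shows that $Z^{**}=Z$, so this form is unimodular. Rationally it has the free Lagrangian summand $Z^*_{\mathbb Q}$, so it is hyperbolic. Thus $N$ is a lattice.

The only higher Ext group of $Z^*$ into $\Lambda$ is $A$, in degree $1$. The only one of $Z$ is the dual of $A$, in degree $2$. Hence $N$ is mobile, and a chain map extending $Z\subset N$ identifies $A$ with $Q^0$. By Proposition 6(b), the spin of $N$ agrees with $\theta$ on the generators, and so everywhere. ∎

## 8. On-site recoding is necessary

**Proposition 7.** *There is a chargeless two-dimensional code on four-dimensional qudits that cannot be turned into a product state by coarse-graining, adding or removing product ancillas, and translation-invariant Clifford automorphisms.*

*Proof.* Over $\mathbb Z/4[x^{\pm1},y^{\pm1}]$, put
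$$M=\begin{pmatrix}2&x-1\\0&2\end{pmatrix}.$$
Then $M^2=0$. If $M(a,b)=0$, then $b=2b'$ and $a=(x-1)b'+2a'$, so $(a,b)=M(a',b')$. Thus $\ker M=\operatorname{im}M$, and the same holds for $M^\dagger$.

It follows that $L=\operatorname{im}M\oplus\operatorname{im}M^\dagger$ is Lagrangian. Repeating these matrices gives a free resolution of $P/L$ whose dual is exact in positive degrees. So the code is chargeless.

The module $(P/L)\otimes\mathbb F_2$ has the nonzero torsion summand $\mathbb F_2[G]/(x-1)$. For a product state the corresponding module is free over $\mathbb F_2[G]$. All the listed operations preserve the presence of torsion. ∎

By Theorem A, this code does become trivial once (M2) is allowed.
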